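# Dark-mode laser intracavity absorption magnetometry at the optical quantum limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Laser intracavity absorption magnetometry (LICAM) detects nitrogen-vacancy (NV) spins through the loss they add to a diode laser. Wollenberg et al. demonstrated a 180-fold improvement over a single pass and projected 22 fT Hz$^{-1/2}$ from detection shot noise alone. We show that spontaneous emission holds their projected device above 72 fT Hz$^{-1/2}$, and we introduce a design that escapes this limit. The magnetic field couples the lasing polarization to a resonant dark mode that never enters the gain chip. We prove that balanced detection of this mode is exactly shot-noise limited at the working point, for any gain medium and at any current. With a narrow laser line it attains the quantum Cramér–Rao bound of the sensor head. For the same prospective parameters and 200 mA current limit, we obtain 12.5–17 fT Hz$^{-1/2}$, including laser noise, if the head loses 0.2–0.5% per pass. All results are analytical and concern the optical readout.

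## Introduction

Optical quantum sensors measure weak magnetic fields without cryogenics, and NV centers in diamond are well suited to compact devices [1]. Their spin state can be read through the singlet absorption at 1042 nm [2]. Because this absorption is weak, it has been enhanced with passive cavities [3,4], most recently diamond microdisks [5].

A laser resonator offers a self-sustained alternative. Laser threshold magnetometry was proposed for the visible NV transition [6] and later extended to singlet absorption [7,8]. Wollenberg et al. [9] realized LICAM with an electrically driven diode. They measured enhancements of 475 in contrast and 180 in sensitivity, and a best sensitivity of 70 nT Hz$^{-1/2}$. Their projection of 22 fT Hz$^{-1/2}$ is the lowest we know of for a diode-driven NV sensor.

A laser, however, amplifies its own fluctuations along with the signal. Spontaneous emission is known to limit intracavity spectroscopy [10,11], and a recent analysis of threshold readout that includes intrinsic noise obtains 13 pT Hz$^{-1/2}$ [12]. The LICAM measurements lie about two orders of magnitude above their shot-noise estimate. Ref. [9] notes that balanced detection does not carry over to its single-mode laser and proposes multimode operation instead.

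In this work, we obtain balanced detection from a single-mode laser by generating the signal in a mode that has no gain. We draw on signal recycling [13], resonant polarimetry [14], balanced homodyne detection [15] and the Fox–Smith reflector [16]. The aim of excluding spontaneous emission from a differential signal is shared with the correlated-emission laser [17]. Our contributions are the dark-mode LICAM design, its exact noise theory for an arbitrary laser, and a closed-form noise floor that separates it from single-mode LICAM.

## Results

```
gain chip --- BS --- tap --- PBS --- diamond --- end mirror
              |       |       |
           mirror     |  signal mirror
                      |       |
              balanced homodyne detector
```

**FIG. 1:** Dark-mode LICAM. The polarizing beam splitter (PBS), diamond and end mirror form the sensor head. The beam splitter (BS) and its mirror form an optional Fox–Smith coupler.

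The laser oscillates in the $x$ polarization (FIG. 1). The PBS sends $y$-polarized light to a signal mirror, which closes a second resonator tuned to the laser frequency. We call its mode the dark mode. A weak tap on the laser beam supplies the local oscillator.

Two NV orientation classes are driven so that a field $B$ raises the absorption of one and lowers that of the other. The resulting dichroism couples $x$ to $y$. Here $B$ is measured from the working point. The round-trip Jones matrix of the head has the form (see Methods)

$$
M(B)=\begin{pmatrix} r_x & mB\\ mB & r_y\end{pmatrix}+O(B^2). \tag{1}
$$

As in Ref. [9], the sensitivity is $\eta=\delta B\sqrt T$ for a measurement time $T$, and absorption constants refer to a length $l=1$ mm. Thus 1 m$^{-1}$ means a loss of 0.1% per pass. The magnetic resonance is Gaussian, with peak absorption $\Delta\alpha$ and full width $\Delta\nu$. At a microwave offset of $z$ standard deviations it absorbs $a=\Delta\alpha\,e^{-z^2/2}$. Its width in field units is $B_0=\Delta\nu/(\gamma\sqrt{8\ln2})$, with $\gamma=28$ GHz/T.

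### Noise floor of single-mode LICAM

We first add the standard Langevin forces to the rate equations of Ref. [9]. Let $J$ be the net photon flux emitted into the mode, and $\alpha_u$ the total loss that does not reach the detector. In the linear noise theory, intensity detection obeys

$$
\eta_{\rm single}\ \ge\ \frac{\sqrt2\,\alpha_u}{|\partial_B\alpha|\sqrt J}. \tag{2}
$$

This holds for every signal frequency, differential gain and output coupling, even with a noiseless pump. The contrast enhancement does not appear, because it multiplies signal and spontaneous-emission noise alike. The same bound applies to the symmetric two-mode form of multimode LICAM.

The prospective parameters of Ref. [9] are $\Delta\alpha=20$ m$^{-1}$, $\Delta\nu=0.5$ MHz, background loss $\alpha_0=50$ m$^{-1}$, internal efficiency $\eta_i=0.9$ and current $I\le200$ mA. For these, Eq. (2) gives $\eta\ge72$ fT Hz$^{-1/2}$.

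The known quantum bound on loss estimation [18] needs no linearization. For the same model it gives 34 fT Hz$^{-1/2}$, even if every injected electron yields a photon. Reaching 22 fT Hz$^{-1/2}$ therefore requires a different architecture.

### Rejection of laser noise

We now allow everything on the laser side of the tap to be an arbitrary quantum system. We assume only that the head and signal mirror are linear and passive, with vacuum at their open ports.

Whenever $M$ is diagonal, the dark port emits exactly the vacuum. Each detected photon then reaches either photodiode with probability one half, independently of all others. The difference current is white shot noise, whatever the spontaneous emission, carrier noise, current noise or mode hopping.

This remains true if $r_x$ and $r_y$ fluctuate. Changes in pump power, microwave power and temperature that act equally on the two NV classes are therefore rejected to all orders.

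### Enhancement of magnetic sensitivity

Let $J_h$ be the photon flux dissipated in the head. The optimal amplitude reflectivity of the signal mirror is $\rho=|r_y|$. For any stationary laser and ideal photodiodes, the sensitivity is then exactly

$$
\eta_{\rm dark}=\frac{\sqrt{(1-|r_x|^2)(1-|r_y|^2)}}{2|m|\,\Lambda\sqrt{J_h}}. \tag{3}
$$

The factor $\Lambda\le1$ is the overlap of the laser spectrum with the dark resonance. It exceeds 0.99 in all examples below for a centered 100 kHz line and a 0.1 ns round trip. The laser enters only through $J_h$ and $\Lambda$.

At $\Lambda=1$, Eq. (3) equals the quantum Cramér–Rao bound for this head. No probe state, gain medium, feedback or measurement does better at the same $J_h$.

For the NV geometry described in Methods, probed at the center of the singlet line, Eq. (3) becomes

$$
\eta_{\rm dark}=\frac{\sqrt{(\alpha_h+s_x)(\alpha_h+s_y)}}{c\,\Lambda\sqrt{J_h}},\qquad c=\frac{4za}{3\sqrt3\,B_0}. \tag{4}
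$$

Here $\alpha_h$ is the passive loss of the head. The singlet absorptions are $s_x=\alpha_s+4a/3$ and $s_y=\alpha_s+2a/3$, where $\alpha_s$ is their microwave-independent part. The coefficient $c$ includes the projection of the field on the NV axes.

In Eq. (2), chip loss increases $\eta$ linearly. In Eq. (4) it only reduces $J_h$, and the Fox–Smith coupler keeps $J_h$ at 70% of $J$ in the prospective device.

### Femtotesla sensitivities at the same drive current

TAB. I evaluates the sensitivity for both parameter sets of Ref. [9]. We leave the entire background loss of that work in the gain arm and add the head loss to it. Each driven class is assigned the $\Delta\alpha$ and $\Delta\nu$ of the single class used there.

| Parameter set | $\alpha_h$ (m$^{-1}$) | $\alpha_s$ (m$^{-1}$) | $z$ | $J_h$ (s$^{-1}$) | $\eta_{\rm dark}$ (per $\sqrt{\rm Hz}$) |
|---|---|---|---|---|---|
| Prospective | 2 | 0 | 1.5 | $4.39\times10^{17}$ | 12.5 fT |
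| Prospective | 5 | 0 | 1.5 | $4.39\times10^{17}$ | 17.2 fT |
| Prospective | 8 | 0 | 1.5 | $4.39\times10^{17}$ | 21.9 fT |
| Prospective, detuned (Eq. (5)) | 1 | 50 | 1 | $4.39\times10^{17}$ | 19.3 fT |
| Experimental | 10 | 0 | 1 | $1.03\times10^{16}$ | 0.78 nT |

**TAB. I:** Calculated optical sensitivities at 200 mA, with $\Lambda=1$.

The design improves on 22 fT Hz$^{-1/2}$ for head losses up to 0.8% per pass. At 0.2% it lies a factor of 5.8 below the floor of Eq. (2). Part of this gain comes from the coupler. Without it, the second row becomes 31 fT Hz$^{-1/2}$, still less than half that floor.

For the experimental chip and NV parameters, Eq. (2) gives at least 13 nT Hz$^{-1/2}$ at all currents up to 200 mA. The dark mode gives 0.78 nT Hz$^{-1/2}$ with a 1% head loss.

Ref. [9] measures enhancement against a single pass at equal detected power. At its 5 µW operating point, a shot-noise-limited single pass gives 1.19 µT Hz$^{-1/2}$. With a 5 µW local oscillator, the calculated enhancement of both fractional signal and sensitivity is therefore about 1500, compared with the measured 475 and 180. This measure favors weak local oscillators. Against a single pass using the laser's full 2.0 mW output, the enhancement is 76.

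### Operation off the singlet line center

The microwave-independent singlet absorption can greatly exceed $\Delta\alpha$ [5]. The homodyne detector can then read the dispersive response instead, a familiar way of limiting absorption [19]. For a Lorentzian singlet line and $\alpha_h\le\sqrt{s_xs_y}$, the optimal optical detuning gives

$$
\eta_{\rm dark}=\frac{\sqrt{\alpha_h}\,(\sqrt{s_x}+\sqrt{s_y})}{c\,\Lambda\sqrt{J_h}}. \tag{5}
$$

This tends to zero with $\alpha_h$, whereas the quantum bound at line center stays finite. The fourth row of TAB. I uses a detuning of 7.8 half-widths and gives 19.3 fT Hz$^{-1/2}$. With the same losses, any line-center absorption measurement on one NV class is limited to 35 fT Hz$^{-1/2}$ at a photon flux $I/e$. That limit includes ideal passive cavities and nonclassical light.

## Discussion

Dark-mode LICAM removes gain noise from the readout and needs no operation near threshold. Earlier theory found that intracavity gain can approach passive-cavity performance but is limited by spontaneous emission [11]. Here a self-sustained laser attains the quantum bound itself. An ideal passive cavity can reach the same bound for the same head and wavelength, but it needs a separate laser locked to it.

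The values in TAB. I are predictions, and the head losses are design targets. Like the projection in Ref. [9], they assume a Gaussian magnetic resonance and ideal detection, and they omit NV spin noise. The circulating power stays near or below 20 W. Over a 300 µm beam, this is well below the intensity of about 1 MW/cm$^2$ at which charge conversion limits the readout [5].

The noise rejection requires a balanced detector and a nulled dark port. A static leakage $|M_{yx}|=|m|B_{\rm off}$, for example from birefringence, converts fractional amplitude or phase noise $\epsilon$ into a field noise of order $\epsilon B_{\rm off}$. For $\epsilon=10^{-7}$ Hz$^{-1/2}$, a 1 fT Hz$^{-1/2}$ budget allows $B_{\rm off}\approx10$ nT, or $|M_{yx}|\approx10^{-5}$. Fluctuations of $M_{yx}$ itself in the detected quadrature are not rejected. In detuned operation these include birefringence noise.

Equation (3) uses only the form of Eq. (1). It therefore also applies to optically pumped magnetometers, where Faraday rotation supplies an off-diagonal coupling of equal magnitude in both directions.

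## Methods

### Sensor head

The beam travels along $[110]$, with $\hat x\parallel[001]$ and $\hat y\parallel[1\bar10]$. Two NV axes, $\hat n_\pm=(\hat x\pm\sqrt2\,\hat y)/\sqrt3$, lie in the transverse plane. A side pump polarized along $[110]$ is perpendicular to both and excites them equally.

A bias field along $\hat y$, with a small $\hat x$ component, separates their resonances. One microwave tone addresses the upper transition of one class, and a second addresses the lower transition of the other. Both tones are offset by $z$ to the same side. As in dual-resonance magnetometry [20], temperature moves the two lines together and a field $B\hat y$ moves them oppositely:

$$
a_\pm=\Delta\alpha\exp\!\Big[-\tfrac12\big(z\mp\sqrt{2/3}\,B/B_0\big)^2\Big].
$$

Each class absorbs in the plane normal to its axis [21], with tensor $a_\pm(1-\hat n_\pm\hat n_\pm^T)$. The other two classes contribute only diagonal terms. We include them in $\alpha_s$, taken equal for both polarizations, and neglect the weak singlet emission. Then $M=e^{-l\boldsymbol\alpha}$, with

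$$
\boldsymbol\alpha=\alpha_h+\chi\left[\alpha_s+\frac13\begin{pmatrix}2(a_++a_-)&-\sqrt2(a_+-a_-)\\-\sqrt2(a_+-a_-)&a_++a_-\end{pmatrix}\right]. \tag{6}
$$

Here $\chi=1/(1-i\delta)$, and $\delta$ is the optical detuning in half-widths. Since $a_++a_-$ is even in $B$ and $a_+-a_-$ is odd, Eq. (1) follows.

Put $\lambda=|\chi|^2={\rm Re}\,\chi$ and $\alpha_j=\alpha_h+\lambda s_j$ for $j=x,y$. Then $|r_j|=e^{-l\alpha_j}$ and $|\partial_B\boldsymbol\alpha_{yx}|=\sqrt\lambda\,c$. Differentiating the matrix exponential gives

$$
\frac{4|m|^2}{(1-|r_x|^2)(1-|r_y|^2)}=\frac{l^2\lambda c^2}{\sinh(l\alpha_x)\sinh(l\alpha_y)}\left|\frac{\sinh\zeta}{\zeta}\right|^2,
$$

where $\zeta=l\chi(s_x-s_y)/2$. For every entry of TAB. I, the right side equals $\lambda c^2/(\alpha_x\alpha_y)$ to better than 0.1%. Setting $\lambda=1$ gives Eq. (4).

The ratio $\alpha_x\alpha_y/\lambda=\alpha_h^2/\lambda+\alpha_h(s_x+s_y)+\lambda s_xs_y$ is smallest at $\lambda=\alpha_h/\sqrt{s_xs_y}$. This gives Eq. (5).

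### Dark-port signal and noise

We use the Heisenberg picture with a purified initial state $|\psi\rangle$. The frame rotates at the dark resonance, so that $r_y>0$. Let $A$ be the $x$ field entering the head, $C$ the $y$ field leaving it, $Y$ the dark-port output and $\tau$ the dark-mode round-trip time. Then

$$
\begin{aligned}
C(t)&=M_{yx}A(t)+M_{yy}\big[\rho\,C(t-\tau)+\sqrt{1-\rho^2}\,v_1(t-\tau)\big]+v_2(t),\\
Y(t)&=\sqrt{1-\rho^2}\,C(t)-\rho\,v_1(t).
\end{aligned}
$$

The operators $v_1$ and $v_2$ describe the vacuum entering through the signal mirror and the head losses. Both annihilate $|\psi\rangle$. Iterating the first equation, with $|\rho M_{yy}|<1$, gives

$$
Y(t)|\psi\rangle=\sqrt{1-\rho^2}\,M_{yx}\sum_{k\ge0}(\rho M_{yy})^kA(t-k\tau)|\psi\rangle. \tag{7}
$$

This is exact, because any back-action on the laser is contained in $A$. The unused input of the tap is also vacuum. The path-matched local oscillator therefore satisfies $L(t)|\psi\rangle=\mu A(t)|\psi\rangle$ for a constant $\mu$.

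*Noise.* If $M_{yx}=0$, the iteration gives $Y|\psi\rangle=0$, even for time-dependent diagonal elements. The photodiodes receive $d_\pm=(L\pm Y)/\sqrt2$. In normal order every term containing $Y$ vanishes, so the generating functional of the counts is

$$
\Big\langle{:}\exp\!\int\!\big(k_+d_+^\dagger d_++k_-d_-^\dagger d_-\big)dt{:}\Big\rangle=\Big\langle{:}\exp\!\int\!\frac{k_++k_-}{2}\,L^\dagger L\,dt{:}\Big\rangle
$$

for arbitrary test functions $k_\pm(t)$. This is the functional obtained by assigning each count of $L$ to a detector with an independent fair coin. The difference count thus has zero mean and variance $|\mu|^2\Phi T$, where $\Phi=\langle A^\dagger A\rangle$. Disjoint time intervals are uncorrelated.

*Signal.* The mean difference rate is $2\,{\rm Re}\langle L^\dagger Y\rangle$. Let $\phi(\omega)$ be the normalized laser spectrum. We take the first-order correlations of $A$ to be continuous in $B$, and choose the local-oscillator phase so that $\mu^*m>0$. By Eq. (7), the slope at $B=0$ is

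$$
2|\mu m|\,\Phi\,\frac{\sqrt{1-\rho^2}}{1-\rho r_y}\,\Lambda,\qquad
\Lambda=\int\phi(\omega)\,{\rm Re}\,\frac{1-\rho r_y}{1-\rho r_ye^{i\omega\tau}}\,d\omega .
$$

The factor $\sqrt{1-\rho^2}/(1-\rho r_y)$ is largest at $\rho=r_y$, where it equals $(1-r_y^2)^{-1/2}$. Dividing noise by slope and using $J_h=(1-|r_x|^2)\Phi$ proves Eq. (3).

For a centered Lorentzian line of width $\Delta f$, summing the series gives

$$
\Lambda=\frac{1-r_y^2}{1-r_y^2e^{-\pi\Delta f\tau}}\ \ge\ \Big(1+\frac{\pi\Delta f\,\tau}{1-r_y^2}\Big)^{-1}.
$$

### Quantum bound

We specialize the standard purification argument [18,22] to a Jones matrix. Primes denote $\partial_B$.

Divide the field into time bins, and let each pass through the head couple a bin to fresh vacuum loss modes. One photon then undergoes the isometry $V=\binom{M}{Q}$, with $Q^\dagger Q=1-M^\dagger M$ invertible. The matrix $V^\dagger V'$ is anti-Hermitian, so a $B$-dependent unitary on the loss modes can make it vanish. With this choice, $Q'=-(Q^\dagger)^{-1}M^\dagger M'$ and

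$$
V'^\dagger V'=M'^\dagger(1-MM^\dagger)^{-1}M'. \tag{8}
$$

Between passes we allow any $B$-independent operation, also purified. The derivative of the final state is a sum with one term for each photon in each pass. Every cross term contains $V^\dagger V'$ or its adjoint and vanishes. The quantum Fisher information $F$ is at most four times the squared norm of this derivative. Hence it is at most four times the expectation of Eq. (8), summed over incident photons.

For Eq. (1), the matrix (8) equals

$$
\frac{|m|^2}{(1-|r_x|^2)(1-|r_y|^2)}\,(1-M^\dagger M).
$$

The expectation of $1-M^\dagger M$ counts the photons lost in the head, $J_hT$. Thus $\delta B\ge F^{-1/2}$ reproduces Eq. (3) with $\Lambda=1$.

For a scalar loss $M=e^{-l\alpha}$, Eq. (8) and $\sinh(l\alpha)\ge l\alpha$ give

$$
\eta\ge\frac{\alpha}{|\alpha'|\sqrt{J_{\rm lost}}}, \tag{9}
$$

where $J_{\rm lost}$ is the flux lost to that channel.

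### Single-mode noise

In terms of the photon number $n$ and a scaled carrier number $\mathcal N$, the rate equations of Ref. [9] read

$$
\dot n=(\mathcal G-\kappa)n+R_{\rm sp},\qquad
\dot{\mathcal N}=\eta_iI/e-\mathcal R-\mathcal Gn .
$$

The gain $\mathcal G>0$, loss rate $\kappa$, spontaneous emission $R_{\rm sp}\ge\mathcal G$ and recombination $\mathcal R$ all depend on $\mathcal N$. In steady state $J=\kappa n$, and a fraction $p$ of this flux is detected.

We add four independent Langevin forces [23], with two-sided spectral densities as follows:

- Emission and reabsorption, $f_g$, has $S_g=J+2(R_{\rm sp}-\mathcal G)n\ge J$.
- Undetected loss, $f_u$, has $(1-p)J$.
- Detected output, $f_o$, has $pJ$.
- Pump and recombination, $f_c$, has $S_c\ge0$.

Linearizing at frequency $\Omega$, with a signal-induced loss $\delta\kappa$, gives

$$
\begin{aligned}
-i\Omega\,\delta n&=(\mathcal G-\kappa)\delta n+b\,\delta\mathcal N-n\,\delta\kappa+f_g-f_u-f_o,\\
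(\Gamma_c-i\Omega)\,\delta\mathcal N&=-\mathcal G\,\delta n-f_g+f_c .
\end{aligned}
$$

Here $b=\partial_{\mathcal N}\dot n$ and $\Gamma_c=-\partial_{\mathcal N}\dot{\mathcal N}$. Define $w=b/(\Gamma_c-i\Omega)$ and $D=\kappa-(1-w)\mathcal G-i\Omega$. The detected fluctuation $\delta J_o=p\kappa\,\delta n+f_o$ then satisfies

$$
\frac{D}{p\kappa}\,\delta J_o=-n\,\delta\kappa+(1-w)f_g+wf_c-f_u+\Big(\frac{D}{p\kappa}-1\Big)f_o .
$$

Put $u={\rm Re}(1-w)$ and $h=\mathcal G/\kappa\le1$. Dropping $S_c$ and the imaginary parts, the noise density $S$ of the right side obeys

$$
\frac SJ\ge1-p+u^2+\frac{(1-p-hu)^2}{p}\ge1-p+\frac{(1-p)^2}{p+h^2}\ge\frac{2(1-p)}{1+p}.
$$

The middle step is the Cauchy–Schwarz inequality. The signal is $n\,\delta\kappa=(1-p)J\alpha'B/\alpha_u$. Therefore

$$
\eta^2\ge\frac{2\alpha_u^2}{(1-p^2)\,\alpha'^2J},
$$

which proves Eq. (2). The constant is approached for full inversion, $\Omega=0$, $h\to1$ and $w=2p\to0$.

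For two equally intense modes with shared gain and opposite loss changes, the carriers drop out of the intensity difference. This is the case $w=0$ of the same calculation.

### Photon budget and parameters

Let the BS have power reflectivity $R_b$. On resonance, a unit field from the chip produces an amplitude $\sqrt{1-R_b}/(1-R_b|r_x|)$ at the head. The amplitude returned to the chip is

$$
r_f=\frac{(1-R_b)|r_x|}{1-R_b|r_x|},
$$

which can take any value between 0 and $|r_x|$. Since $1-r_f=(1-|r_x|)/(1-R_b|r_x|)$, the head dissipates a fraction

$$
\frac{(1+|r_x|)\,r_f}{|r_x|(1+r_f)}\ge\frac{2r_f}{1+r_f} \tag{10}
$$

of the net flux leaving the chip. We neglect the tap, whose loss is at most about 1% of the head loss for local oscillators of a few microwatts.

The chip parameters of Ref. [9] give, in SI units, the threshold carrier density $N$ and threshold current from

$$
\begin{aligned}
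1615\,\ln\frac{N}{1.7\times10^{24}}&=\alpha_0+\alpha_m+5\times10^{-24}N,\\
I_{\rm th}&=7.5\times10^{-17}e\,\big(2.6\times10^9N+5\times10^{-16}N^2+4\times10^{-42}N^3\big).
\end{aligned}
$$

Here $\alpha_m$ is the mirror loss, and the emitted flux is $J=\eta_i(I-I_{\rm th})/e$.

*Prospective device.* We keep the experimental differential gain, use a perfect rear mirror and choose $r_f=0.8$. Then $\alpha_m=223$ m$^{-1}$, $N=2.026\times10^{24}$ m$^{-3}$, $I_{\rm th}=88.4$ mA and $J=6.27\times10^{17}$ s$^{-1}$. A fraction 0.788 leaves the chip, and Eq. (10) gives $J_h\ge4.39\times10^{17}$ s$^{-1}$. The field scale is $B_0=7.58$ µT.

For Eq. (2), positive gain requires $N>1.7\times10^{24}$ m$^{-3}$ for any differential gain. Hence $J\le7.3\times10^{17}$ s$^{-1}$ and $\alpha_u\ge58.5\ {\rm m}^{-1}+a$. Using $|\alpha'|=za/B_0$ and minimizing over $z$ (near 1.1) gives 72 fT Hz$^{-1/2}$. The values 34 and 35 fT Hz$^{-1/2}$ follow from Eq. (9) with $J_{\rm lost}=I/e$ and backgrounds of 50 and 51 m$^{-1}$.

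*Experimental device.* Here $\Delta\alpha=0.038$ m$^{-1}$, $\Delta\nu=9.267$ MHz and $\eta_i=0.244$. Choosing $r_f^2=0.9$ preserves the measured 116 mA threshold, so $J=1.28\times10^{17}$ s$^{-1}$ at 200 mA. The front output accounts for 51 m$^{-1}$ of the total loss of 617 m$^{-1}$. This gives $\alpha_u=566$ m$^{-1}$ and $J_h=1.03\times10^{16}$ s$^{-1}$. The single-pass benchmark at power $P$ is $1/(|\alpha'|\,l\sqrt{P/\hbar\omega})$, with $|\alpha'|=164$ m$^{-1}$T$^{-1}$.

With our $\gamma$, the shot-noise formula of Ref. [9] gives 2.5 nT Hz$^{-1/2}$ for its peak contrast at 5 µW, whereas 0.5 nT Hz$^{-1/2}$ is quoted. Its projections may therefore use the angular value of $\gamma$. If so, our comparison with 22 fT Hz$^{-1/2}$ understates the improvement by a factor of $2\pi$.

## References

1. J. F. Barry et al., Rev. Mod. Phys. **92**, 015004 (2020).
2. V. M. Acosta et al., Appl. Phys. Lett. **97**, 174104 (2010).
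3. Y. Dumeige et al., Phys. Rev. B **87**, 155202 (2013).
4. K. Jensen et al., Phys. Rev. Lett. **112**, 160802 (2014).
5. N. J. Sorensen et al., arXiv:2611.33481 (2026).
6. J. Jeske, J. H. Cole and A. D. Greentree, New J. Phys. **18**, 013015 (2016).
7. Y. Dumeige et al., Opt. Express **27**, 1706 (2019).
8. N. S. Gottesman et al., arXiv:2403.19751 (2024).
9. J. M. Wollenberg et al., *Laser intracavity absorption magnetometry for optical quantum sensing*, arXiv:2512.24951 (2025).
10. H. J. Kimble, IEEE J. Quantum Electron. **16**, 455 (1980).
11. J. K. Stockton and A. K. Tuchman, arXiv:0810.4209 (2008).
12. *Laser-threshold magnetic readout with metastable spin pairs*, arXiv:2612.27982 (2026).
13. B. J. Meers, Phys. Rev. D **38**, 2317 (1988).
14. See, for example, T. H. Yoon and E. Won, arXiv:2612.03367 (2026). For polarimetry inside a laser, see S. C. Read et al., J. Opt. Soc. Am. B **5**, 1832 (1988).
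15. H. P. Yuen and V. W. S. Chan, Opt. Lett. **8**, 177 (1983).
16. P. W. Smith, IEEE J. Quantum Electron. **1**, 343 (1965).
17. M. O. Scully, Phys. Rev. Lett. **55**, 2802 (1985).
18. W. Górecki et al., arXiv:2409.18791 (2024).
19. J. E. Lye, J. J. Hope and J. D. Close, Phys. Rev. A **67**, 043609 (2003).
20. I. Fescenko et al., Phys. Rev. Research **2**, 023394 (2020).
21. V. M. Acosta, A. Jarmola, E. Bauch and D. Budker, Phys. Rev. B **82**, 201202(R) (2010).
22. R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).
23. L. A. Coldren, S. W. Corzine and M. L. Mašanović, *Diode Lasers and Photonic Integrated Circuits*, 2nd ed. (Wiley, 2012).
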